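\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}

\newcommand{\Lk}{\vec{\mathcal{L}}}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\Dn}{\mathsf{D}}

\tikzset{vplus/.style={circle,draw,fill=white,inner sep=1.5pt},
         vminus/.style={circle,draw,fill=black,inner sep=1.5pt}}

\newcommand{\stage}[2]{%
\begin{tikzpicture}[x=.62cm,y=.62cm]
\draw[gray,dashed] (-.6,0)--(7.6,0);
\draw[thick] (-.6,1.1) to[out=0,in=110] (2,0);
\draw[thick] (-.6,1.5) to[out=0,in=115] (4,0);
\draw[thick] (4,0) to[out=-80,in=180] (7.6,-1.3);
\draw[thick] (2,0) to[out=-70,in=180] (7.6,-1.8);
\node at (4.55,.55) {\scriptsize $a_t$};
\node[right] at (-.8,-1.4) {\small #2};
\ifnum#1=0
  \draw[thick,red] (-.6,2) to[out=0,in=80] (4,0);
\else
  \draw[thick,red] (-.6,2) to[out=0,in=110] (6,0);
  \draw[thick] (6,0) to[out=45,in=135] (7,0);
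  \draw[thick] (4,0) to[out=-55,in=-125] (7,0);
  \node at (6.35,.65) {\scriptsize $b_t$};
  \node at (7.3,.45) {\scriptsize $c_t$};
\fi
\ifnum#1>1
  \foreach \s/\e in {1/2,3/4,5/6}{\draw[thick] (\s,0) to[out=-40,in=-140] (\e,0);}
\fi
\ifnum#1>2
  \foreach \s/\e in {0/1,2/3,4/5}{
    \draw[thick] (\s,0) to[out=-40,in=-140] (\e,0);
    \draw[thick] (\s,0) to[out=40,in=140] (\e,0);}
\fi
\foreach \s in {0,2,4}{\node[vminus] at (\s,0) {};}
\ifnum#1>0 \node[vminus] at (6,0) {}; \node[vplus] at (7,0) {}; \fi
\ifnum#1>1 \foreach \s in {1,3,5}{\node[vplus] at (\s,0) {};} \fi
\end{tikzpicture}}

\begin{document}

\title[From closed braids to the oriented Thompson group]{From closed braids to the oriented Thompson group $\vec F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Aiello, which sharpens one of Jones, says that every oriented link is the link $\Lk(g)$ of some element $g$ of the oriented Thompson group $\vec F$. We give a short proof that starts from a closed braid. After some stabilisations the indices of the braid word go alternately up and down, and $g$ can be read off along this zigzag.
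\end{abstract}

\maketitle

\section{Introduction}

In \cite{Jo14} Jones attached a link to each element of the Thompson group $F$, and an oriented link to each element of a subgroup $\vec F$ (see \cite{Jo18,Ai22} for surveys). He proved that $F$ produces all links, and that $\vec F$ produces all oriented links up to split unknots. Aiello \cite{Ai20} removed the unknots, and so obtained the exact counterpart for $\vec F$ of Alexander's theorem that every oriented link is a closed braid \cite{Alex}. This result underlies the study of the oriented Thompson index \cite{Ai26} and the classification of the regular isotopy classes arising from $\vec F$ \cite{RS}. Luo and Wan \cite{LW} have recently described a passage in the opposite direction, from $\vec F$ to braids.

The only earlier proof that we know is Aiello's, which follows the strategy of Jones. It takes the graph of a link diagram, puts the vertices on a line, and repairs the defects one at a time. As the graph has to stay $2$-coloured, the repair depends on the colours of consecutive vertices. This leads to four cases and seven substitutions, five of which contain up to four copies of an auxiliary graph with ten edges.

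Here we begin instead with a suitable braid word. Its graph comes with a line through the vertices, along which the signs and the colours are already the right ones. Three elementary moves then finish the proof, with no auxiliary graph and no case distinction beyond an up--down symmetry. The only theorem of knot theory that we use is Alexander's classical one.

The description of $F$ by graphs and the three moves are taken from \cite{Jo14}. Splitting a vertex, and supplying missing edges by pendant edges and parallel pairs, are also devices of the earlier proofs, see \cite[Lemma 5.3.13]{Jo14} and \cite[Cases 1--3]{Ai20}. Running the closing arcs of a braid behind its strands is the usual way of turning a closed braid into a plat, see for instance \cite{CL}. What we add is the zigzag form of the word and the line that it determines.

Section 2 fixes the conventions and Section 3 contains the proof.

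\section{Preliminaries on the oriented Thompson group and its links}

An element of $F$ is represented by a pair $(T_+,T_-)$ of planar rooted binary trees with equally many leaves. Exactly one representative is \emph{reduced}, meaning that no two consecutive leaves form a caret in both trees \cite{CFP}. Put the leaves at the points $\frac12,\dots,N+\frac12$ of the $x$-axis, with $T_+$ above and $T_-$ below. The plane graph $\Gamma(T_+,T_-)$ has vertices $0,\dots,N$ and one edge for each internal node of either tree. This edge lies on the same side of the axis as the node, and joins the two vertices that flank the leaves of its left subtree.

Whenever the vertices of a graph lie on the $x$-axis and its edges do not cross the axis, we give the upper edges the sign $+$ and the lower edges the sign $-$. We call an edge \emph{outgoing} at its left end and \emph{incoming} at its right end. By \cite[Lemma 4.1.4]{Jo14}, such a plane graph is isotopic to some $\Gamma(T_+,T_-)$ provided that
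\begin{itemize}
\item[(T)] every vertex but the first has exactly one incoming edge on each side of the axis.
\end{itemize}
(To recover $T_+$, delete the outermost upper edge at the first vertex. The remaining upper edges form two graphs of the same kind, side by side, which give the two subtrees by induction. The same goes for $T_-$.) If the leaves $v\pm\frac12$ form a caret in both trees, the only edges at $v$ are two edges from $v-1$. Hence the pair is reduced provided that
\begin{itemize}
\item[(R)] every vertex whose two incoming edges start at the same vertex has an outgoing edge.
\end{itemize}

By a \emph{coloured graph} we mean a plane graph $G$, possibly disconnected, with a sign on each edge and a colour $+$ or $-$ on each vertex, adjacent vertices having different colours. Replace each vertex by a disc and each edge by a half-twisted band. When the edge is horizontal, the overstrand of the band joins south-west to north-east for the sign $+$, and north-west to south-east for the sign $-$. The boundary of this surface, oriented counterclockwise around the $+$ discs and clockwise around the $-$ discs, is an oriented link $\Lk(G)$. The sign of an edge is then the usual sign of its crossing.

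The group $\vec F$ consists of the elements $g\in F$ whose reduced pair has a bipartite graph $\Gamma(T_+,T_-)$. Colour this graph so that its first vertex is $+$. Jones' link is $\Lk(g):=\Lk(\Gamma(T_+,T_-))$.

The following moves on coloured graphs, in which the existing vertices keep their colours, are Reidemeister moves I and II on the diagram. Therefore they preserve the oriented link.
\begin{itemize}
\item[(I)] Add a $1$-valent vertex together with its edge.
\item[(IIa)] Split a vertex into two vertices of its colour, joined by a path of two edges with opposite signs (so that contracting the path restores the plane graph).
\item[(IIb)] Join two vertices of different colours by two edges with opposite signs that bound an empty bigon.
\end{itemize}

\section{Main result}

Braids will run from left to right, with the strands numbered from the bottom. We write $\sigma_i$ for the positive crossing of the strands in positions $i$ and $i+1$. We first put the braid word in a convenient form.

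\begin{lemma*}
Every oriented link is the closure of a braid on $2m$ strands, for some $m$, of the form
\[
\beta=\sigma_{i_1}\sigma_{i_2}^{-1}\sigma_{i_3}\sigma_{i_4}^{-1}\cdots\sigma_{i_k}^{\pm1},
\qquad k\geq1,\qquad m<i_1>i_2<i_3>i_4<\cdots .
\]
\end{lemma*}

\begin{proof}
By Alexander's theorem \cite{Alex} the link is the closure of a braid word, which we may take non-empty after a stabilisation. The closure is unchanged by the following two stabilisations, made at any place in the word: add a strand at the top, with one positive crossing $\Up$ between it and its neighbour; or add a strand at the bottom, with one negative crossing $\Dn$ between it and its neighbour, and renumber. Using a new strand for each new letter, replace every original letter according to the rule
\[
\sigma_i\longmapsto \Dn\,\sigma_i\,\Dn\,\Up,\qquad\qquad
\sigma_i^{-1}\longmapsto \Dn\,\Up\,\sigma_i^{-1}\,\Up .
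\]
Append one more $\Dn$ if this is needed to make the number of strands odd. Finally, put a $\Up$ in front. There are now $2m\geq4$ strands, the first letter is $\sigma_{2m-1}$, and the exponents alternate. The indices zigzag as required, because the original letters lie above all the $\Dn$'s and below all the $\Up$'s.
\end{proof}

\begin{theorem*}[Aiello \cite{Ai20}]
Every oriented link $\vec L$ is equal to $\Lk(g)$ for some $g\in\vec F$.
\end{theorem*}

The idea is to draw a line that visits the crossings of $\beta$ in order, and to use it as the $x$-axis. Figure \ref{zigzag} shows an example.

\begin{figure}[ht]
\caption{The graph $G$ and the link $\Lk(G)$ for the figure-eight knot, with $\beta=\sigma_3\sigma_1^{-1}\sigma_2\sigma_1^{-1}\sigma_2$. Hollow vertices have colour $+$ and solid ones $-$. The rungs are red and the backward strands are blue.}\label{zigzag}
\[
\begin{tikzpicture}[x=.6cm,y=.85cm]
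\useasboundingbox (-3.2,.8) rectangle (16.6,4.3);
\foreach \s/\h in {-2.4/4,-1.8/1,-1.2/3,-.6/2}{
  \draw[gray] (\s,2.5)--(0,\h)--(15.8,\h);
  \node at (16.2,\h) {\scriptsize $\h$};}
\draw[dashed] (-3.2,2.5)--(0,2.5)--(3,3.5)--(6,1.5)--(9,2.5)--(12,1.5)--(15,2.5)--(15.8,2.5);
\node at (16.2,2.5) {\scriptsize $Z$};
\draw[very thick] (-1.2,2.5)--(0,3)--(3.75,3);
\draw[very thick] (-.6,2.5)--(0,2)--(13.5,2);
\begin{scope}[red,thick,rounded corners=3pt]
\draw (1.5,3)--(1.5,3.85)--(.1,3.85)--(-2.4,2.5);
\draw (5.25,2)--(5.25,1.3)--(.1,1.3)--(-1.8,2.5);
\draw (7.5,2)--(7.5,2.7)--(4.9,2.7)--(3.75,3);
\draw (10.5,2)--(10.5,1.15)--(.05,1.15)--(-1.8,2.5);
\draw (13.5,2)--(13.5,2.85)--(4.9,2.85)--(3.75,3);
\end{scope}
\foreach \s/\h in {-2.4/2.5,-1.2/2.5,3.75/3,5.25/2,10.5/2}{\node[vplus] at (\s,\h) {};}
\foreach \s/\h in {-1.8/2.5,-.6/2.5,1.5/3,7.5/2,13.5/2}{\node[vminus] at (\s,\h) {};}
\node at (1.75,2.72) {\scriptsize $a_1$};
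\node at (5.55,2.25) {\scriptsize $a_2$};
\node at (7.75,1.72) {\scriptsize $a_3$};
\node at (10.8,2.25) {\scriptsize $a_4$};
\node at (13.75,1.72) {\scriptsize $a_5$};
\end{tikzpicture}
\]
\[
\begin{tikzpicture}[x=.6cm,y=.85cm]
\useasboundingbox (-3.2,.6) rectangle (16.6,4.5);
\begin{scope}[blue]
\draw (-1,4)--(-1,4.3)--(15,4.3)--(15,4);
\draw (-1,3)--(-1,3.3)--(.3,3.3)--(.9,2.7)--(2.9,2.7)--(3.5,3.3)--(15,3.3)--(15,3);
\draw (-1,2)--(-1,1.7)--(4.05,1.7)--(4.65,2.3)--(6.3,2.3)--(6.9,1.7)--(9.3,1.7)
      --(9.9,2.3)--(12.3,2.3)--(12.9,1.7)--(15,1.7)--(15,2);
\draw (-1,1)--(-1,.7)--(15,.7)--(15,1);
\end{scope}
\draw[thick] (-1,3)--(1.1,3)--(1.9,4)--(15,4);
\draw[thick] (-1,2)--(4.85,2)--(5.65,1);
\draw[thick] (7.1,2)--(7.9,3);
\draw[thick] (10.1,2)--(10.9,1)--(15,1);
\draw[thick] (13.1,2)--(13.9,3)--(15,3);
\foreach \s/\h in {.6/3,3.2/3,4.35/2,6.6/2,9.6/2,12.6/2,1.5/3.5,5.25/1.5,7.5/2.5,10.5/1.5,13.5/2.5}{
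  \fill[white] (\s,\h) circle[radius=3pt];}
\draw[thick] (-1,4)--(1.1,4)--(1.9,3)--(7.1,3)--(7.9,2)--(10.1,2);
\draw[thick] (-1,1)--(4.85,1)--(5.65,2)--(7.1,2);
\draw[thick] (5.65,1)--(10.1,1)--(10.9,2)--(13.1,2);
\draw[thick] (7.9,3)--(13.1,3)--(13.9,2)--(15,2);
\foreach \h in {1,2,3,4}{\draw[thick,->] (-.8,\h)--(-.3,\h);}
\end{tikzpicture}
\]
\end{figure}

\begin{proof}
Take $\beta$ as in the Lemma, with closure $\vec L$, and set $i_0=m$.

\smallskip\noindent
\textbf{Step 1}: \emph{the graph $G$.}
Let $Z$ be the broken line through the points $(t,i_t+\frac12)$, $t=0,\dots,k$, extended horizontally at both ends. It is the graph of a function $f$. For $j=1,\dots,2m$, the $j$-th \emph{row} is the half-line $[0,\infty)\times\{j\}$, preceded by a segment that starts at a point of $Z$ with negative abscissa. We choose the starting points so that, from left to right, they belong to the rows
\[
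2m,\ 1,\ 2m-1,\ 2,\ \dots,\ m+1,\ m .
\]
The rows are then disjoint.

The vertices of $G$ are the points where the rows meet $Z$. A vertex has colour $+$ if its row continues above $Z$, and $-$ if it continues below. Along $Z$ we find first the $2m$ starting points, coloured $+,-,\dots,+,-$. Then, for each $t=1,\dots,k$, we find a \emph{run} of $|i_t-i_{t-1}|\geq1$ vertices with abscissa between $t-1$ and $t$. They are all $-$ when $t$ is odd, since $Z$ is rising, and all $+$ when $t$ is even. Let $a_t$ be the last vertex of this run. It lies on one of the rows $i_t$ and $i_t+1$.

The edges of $G$ are the pieces of the rows between consecutive vertices, together with $k$ \emph{rungs}. To draw the rung $r_t$, join $a_t$ vertically to the other of the rows $i_t$ and $i_t+1$, and slide the far end to the left along that row until it reaches a vertex. Rungs that slide to the same vertex stay parallel, so no crossings arise. No edge crosses $Z$; we give the sign $+$ to the edges above $Z$ and $-$ to those below. Read from left to right, an edge above $Z$ goes from a $+$ vertex to a $-$ vertex, and an edge below $Z$ does the opposite. Thus $G$ is a coloured graph.

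\smallskip\noindent
\textbf{Step 2}: \emph{$\Lk(G)$ is the closure of $\beta$.}
Stretch the disc of each vertex to the right along its row, almost up to the next vertex, or beyond the abscissa $k$ if there is none. This lets the rungs become vertical again. Ignoring the rungs for a moment, each row gives a ribbon with half-twists, bounded by a \emph{forward} strand oriented to the right and a \emph{backward} strand oriented to the left. The forward strand is the lower side of each $+$ disc and the upper side of each $-$ disc. So it goes from south-west to north-east at a positive edge of the row, and from north-west to south-east at a negative one. In both situations it is the overstrand.

The rung $r_t$ joins the upper side of a $-$ disc of row $i_t$ to the lower side of a $+$ disc of row $i_t+1$. It is therefore a crossing of two forward strands, positive for $t$ odd and negative for $t$ even. Hence the forward strands form the braid $\beta$. The backward strands pass behind the braid, do not cross one another, and join its $j$-th right end to its $j$-th left end. This is the closure of $\beta$, so $\Lk(G)=\vec L$.

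\smallskip\noindent
\textbf{Step 3}: \emph{completing $G$.}
Straighten $Z$ onto the $x$-axis by the map $(x,y)\mapsto(x,y-f(x))$. The starting points have no incoming edges. Each vertex of a run has one incoming edge from its row, and $a_t$ has a second one, the rung $r_t$, on the same side of the axis. We apply the three moves in turn, drawing all new edges close to the axis (Figure \ref{moves}).

\begin{figure}[ht]
\caption{Step 3 on a run of two vertices, for $t$ odd. The leftmost vertex is the one just before the run; its other edges are omitted. For $t$ even, reflect in the axis and exchange the colours.}\label{moves}
\[
\begin{array}{c@{\qquad}c}
\stage{0}{before} & \stage{1}{(IIa)}\\[2mm]
\stage{2}{(I)} & \stage{3}{(IIb)}
\end{array}
\]
\end{figure}

(IIa) For each $t$, insert two vertices $b_t,c_t$, in this order, immediately to the right of $a_t$. Move the end of $r_t$ from $a_t$ to $b_t$. This creates no crossing, since the only other edge at $a_t$ on that side is the row edge, which arrives to the left of $r_t$. Join $c_t$ to $b_t$ on the side of $r_t$, and to $a_t$ on the other side. Here $b_t$ has the colour of $a_t$, and $c_t$ has the opposite colour, which is that of the next run. The vertices now read
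\[
\setlength{\arraycolsep}{3pt}
\begin{array}{r|ccccc|cccc|cccc|c}
\text{colour}&+&-&\cdots&+&-&-&\cdots&-&+&+&\cdots&+&-&\cdots\\
\text{incoming edges}&0&0&\cdots&0&0&1&\cdots&1&2&1&\cdots&1&2&\cdots
\end{array}
\]
The vertices with two incoming edges are the $c_t$, and they have one on each side. The point of the construction is that \emph{every vertex with exactly one incoming edge has the same colour as its left neighbour}.

(I) Immediately to the left of each such vertex $w$, insert a vertex $p_w$ of the opposite colour. Join it to $w$ on the side where $w$ has no incoming edge.

(IIb) The vertices without incoming edges are now the starting points and the $p_w$. Each of them, except the very first, differs in colour from its left neighbour. Join it to that neighbour by one upper and one lower edge.

The resulting coloured graph has link $\vec L$, satisfies (T), and has first vertex $+$. It also satisfies (R). Indeed, the only vertices with two incoming edges from the same vertex are those treated in (IIb). Among these, $p_w$ has an outgoing edge to $w$, and each starting point is joined by (IIb) to its right neighbour. So the graph comes from the reduced pair of an element $g\in\vec F$, and $\Lk(g)=\vec L$.
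\end{proof}

The construction is explicit, and it applies without change to split links. Counting vertices shows that the two trees of $g$ have exactly
\[
2m+3k+2\sum_{t=1}^{k}|i_t-i_{t-1}|
\]
leaves each. We have not tried to make this number small.

\end{document}
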